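\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\En{\mathcal{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exact moduli for Brownian motion with drift]{Brownian motion with variable drift:\\ the exact moduli for hitting points,\\ double points and triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownian motion narrowly fails to hit points in $\R^2$, to have double points in $\R^4$, and to have triple points in $\R^3$. We show that a deterministic drift with modulus of continuity $\sqrt\delta\,\varphi(\delta)$ can overturn these facts if and only if $\int_0\varphi(\delta)^{-\gamma}\,d\delta/\delta<\infty$, where $\gamma=3$, $5$ and $7$ respectively. This gives the optimal form of theorems of Le~Gall (1988) and of Peres and Sousi (2012). We also prove that, for $d\ge3$, Brownian motion with the Hilbert curve as drift is not space-filling, which answers a question of Antunovi\'c, Peres and Vermesi.
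\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be standard Brownian motion in $\R^d$, let $f\colon[0,1]\to\R^d$ be continuous, and put $X=B+f$. We call a compact set $S$ \emph{polar} for $X$ if, for every starting point $x$,
\[
\P_x\{X_t\in S\text{ for some }t\in(0,1]\}=0 .
\]
When $f=0$, three classical theorems hold by the narrowest of margins. Points are polar in $\R^2$ (L\'evy, see \cite{MP}), there are no double points in $\R^4$ \cite{DEK}, and there are no triple points in $\R^3$ \cite{DEKT}. The first of the open problems in \cite{MP} asks which drifts preserve a given almost sure property of the path. For these properties the following is known.

\begin{bigtheorem}[Graversen \cite{Grav}, Le~Gall \cite{LG}]
Let $d=2$. For each $\alpha<1/2$ there is an $\alpha$-H\"older drift for which points are not polar. Points are polar if $|f(t+\delta)-f(t)|\le(2\delta\log\log(1/\delta))^{1/2}$ for all $t$ and all small $\delta$.
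\end{bigtheorem}

\begin{bigtheorem}[Peres and Sousi \cite{PS}]
Let $d=4$. If $f$ is $1/2$-H\"older, then almost surely $X$ has no double points. This fails for some drifts with a smaller H\"older exponent.
\end{bigtheorem}

Erraoui and Hakiki \cite{EH} used Gaussian drifts to show that slowly varying corrections to the H\"older condition can affect hitting probabilities. For an individual drift there are capacity criteria \cite{Wat,FS}, but to our knowledge they have not yielded the critical amount of regularity. We determine it in all three cases.

By a \emph{modulus} we mean a nondecreasing function $\omega(\delta)=\sqrt\delta\,\varphi(\delta)$ on $(0,1]$, where $\varphi\ge1$ is nonincreasing and $\varphi(\delta)=\delta^{-o(1)}$ as $\delta\to0$. We say that $f$ has modulus $\omega$ if $|f(t)-f(s)|\le\omega(|t-s|)$ for all $s\ne t$.

\begin{theorem}\label{thm:main}
Let $\omega(\delta)=\sqrt\delta\,\varphi(\delta)$ be a modulus, and put $I_\gamma=\int_0^1\varphi(\delta)^{-\gamma}\,d\delta/\delta$.
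\begin{itemize}
\item[(i)] In $\R^2$, points are polar for $B+f$ for every $f$ with modulus $\omega$ if and only if $I_3=\infty$.
\item[(ii)] In $\R^4$, the path $B+f$ almost surely has no double points for every $f$ with modulus $\omega$ if and only if $I_5=\infty$.
\item[(iii)] In $\R^3$, the path $B+f$ almost surely has no triple points for every $f$ with modulus $\omega$ if and only if $I_7=\infty$.
\end{itemize}
\end{theorem}

Thus, among the moduli $\sqrt\delta\log^a(1/\delta)$, the three classical theorems survive exactly for $a\le1/3$, $a\le1/5$ and $a\le1/7$. In particular, each can be destroyed by a drift whose modulus is smaller than that of Brownian motion itself.

The harder half of Theorem \ref{thm:main} comes from one test, which applies to general targets in every dimension. We write $|A|$ for Lebesgue measure, $S_r$ for the closed $r$-neighbourhood of $S$, and $\omega_k=\omega(4^{-k})$, $\varphi_k=\varphi(4^{-k})$.

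\begin{theorem}\label{thm:sausage}
Let $f\colon[0,1]\to\R^d$ have modulus $\omega$, and let $S\subset\R^d$ be a compact set of upper Minkowski dimension less than $d$. If $S$ is not polar for $B+f$, then there is a set $G\subset\mathbb N$ of positive lower density such that
\[
\sum_{k\in G}\frac{1}{\varphi_k\cdot 4^{k}|S_{\omega_k}|}<\infty .
\]
\end{theorem}

Here $4^k|S_{\omega_k}|$ is the usual first moment bound on the probability of hitting $S$. The additional factor $\varphi_k$ is of isoperimetric origin, and it is the reason the exponents in Theorem \ref{thm:main} are odd.

Antunovi\'c, Peres and Vermesi \cite{APV} constructed drifts of any H\"older exponent below $1/d$ that make $B+f$ space-filling. They also proved that for $d\ge3$ the standard Hilbert curve $H$ is a non-polar drift, so that the range of $B+H$ has positive volume (almost surely, by the zero-one law of \cite{PS}). They asked whether this range covers an open set. It does not.

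\begin{theorem}\label{thm:hilbert}
For $d\ge3$, the range of $B+H$ is almost surely nowhere dense.
\end{theorem}

Throughout, $C$ and $c$ are positive constants that may change from line to line, and $p_v(x)=(2\pi v)^{-d/2}e^{-|x|^2/2v}$. Note that $p_v\le(v'/v)^{d/2}p_{v'}$ when $v\le v'$. We refer to cases (i), (ii), (iii) of Theorem \ref{thm:main} as $N=1,2,3$, so the relevant integral is $I_{2N+1}$.

\section{Folded Hilbert curves}\label{sec:curve}

\subsection{The standard Hilbert curve}
We need only the following properties of the Hilbert curve $H\colon[0,1]\to[0,1]^d$; see \cite{Sagan,APV}. Let $\mathcal D_n$ be the family of intervals $[i2^{-nd},(i+1)2^{-nd}]$ in $[0,1]$. Then $H$ maps each member of $\mathcal D_n$ onto a closed dyadic cube of side $2^{-n}$, and different intervals go to different cubes. The map $H$ is $1/d$-H\"older and preserves Lebesgue measure. In this section $H$ is the planar curve.

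\subsection{Main idea}
The following heuristic explains the exponents. Consider a planar curve that fills a square of side $\omega(\delta)$ in each time interval of length $\delta$. These squares cover the unit square in about $\varphi(\delta)^2$ layers. If the layers were placed at random, each scale would contribute $\varphi^{-2}$ to the second moment of the occupation density. We arrange instead that, at almost all scales, squares that are close in time tile exactly. Brownian motion shifts them by $\sqrt\delta$ relative to one another, so they overlap only in a fraction $1/\varphi$ of their area, and the contribution drops to $\varphi^{-3}$. With $N$ curves jointly filling $\R^{2N}$ it is $\varphi^{-2N-1}$.

\subsection{Construction}
Assume $I_{2N+1}<\infty$, so that $\varphi(\delta)\to\infty$. Let $n_0=-1$. For $j\ge1$ let $n_j$ be the least integer $n\ge n_{j-1}+2$ with $\varphi(3^{-n})^2\ge3^j$. Put $\delta_j=3^{-n_j}$, and call the consecutive subintervals of $[0,1]$ of length $\delta_j/3$ the \emph{$j$-pieces}.

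Start with $\theta_0(t)=t$. The function $\theta_{j-1}$ is linear on each interval $[i\delta_j,(i+1)\delta_j]$. Obtain $\theta_j$ by replacing this segment with a zigzag that traverses the same range forwards, backwards and forwards again. Then $\theta_j$ is continuous, has slope $\pm3^j$ on each $j$-piece, and $|\theta_j-\theta_{j-1}|\le3^{j-1}\delta_j$. Since $\delta_{j+1}\le\delta_j/9$, the functions $\theta_j$ converge uniformly to a function $\theta$, and
\begin{equation}\label{eq:theta}
|\theta-\theta_j|\le\tfrac32\,3^j\delta_{j+1}.
\end{equation}
Replacing a segment by a zigzag does not change the image of Lebesgue measure. Hence $\theta$ maps Lebesgue measure on a $j$-piece $J$ to $3^{-j}$ times Lebesgue measure on $\theta_j(J)$. The \emph{folded Hilbert curve} is $g=H\circ\theta$. It preserves Lebesgue measure.

\subsection{Properties of folded Hilbert curves}
For $\delta\le1$ with $\delta_{j+1}<\delta\le\delta_j$, put
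\[
\kappa=\kappa(\delta)=3^{-j},\qquad \beta=\beta(\delta)=\delta/\delta_j+\delta_{j+1}/\delta .
\]

\begin{lemma}\label{lem:curve}
The curve $g$ has the following properties.
\begin{itemize}
\item[(a)] If $|t-t'|\le\delta$, then $|g(t)-g(t')|\le C\sqrt{\delta/\kappa}\le C\omega(\delta)$.
\item[(b)] For each $t$ and each Borel set $R\subset\R^2$, the set of $t'$ with $|t-t'|\le\delta$ and $g(t)-g(t')\in R$ has measure at most $C\kappa|R|$.
\item[(c)] The set of $t$ for which some $t'$ satisfies $\delta/2<|t-t'|\le\delta$ and $|g(t)-g(t')|\le r$ has measure at most $C(\beta+r\sqrt{\kappa/\delta})$.
\item[(d)] The sum of $\kappa^N(\beta+\sqrt\kappa)$ over $\delta\in\{1,\frac12,\frac14,\dots\}$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, $|\theta(t)-\theta(t')|\le4\cdot3^j\delta$. Since $H$ is $1/2$-H\"older and $\varphi(\delta)^2\ge3^j$, this gives (a). The interval $[t-\delta,t+\delta]$ meets at most eight $j$-pieces, and on each of them $g$ maps Lebesgue measure to a measure of density at most $3^{-j}$. This gives (b).

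In (c) we may assume $\delta\ge12\delta_{j+1}$, as otherwise $\beta>1/12$. Outside a set of $t$ of measure $6\delta/\delta_j$, the times $t$ and $t'$ lie in the same $j$-piece, and then $|\theta(t)-\theta(t')|\ge3^j\delta/4$ by \eqref{eq:theta}. So $g(t)$ and $g(t')$ lie in different dyadic squares of a fixed side comparable to $\sqrt{\delta/\kappa}$. Hence $g(t)$ is within distance $r$ of the corresponding grid. As $g$ preserves measure, this happens for a set of $t$ of measure at most $Cr\sqrt{\kappa/\delta}$.

For (d), the sum of $\beta$ over the dyadic $\delta\in(\delta_{j+1},\delta_j]$ is at most $4$, and there are at most $C(n_{j+1}-n_j)$ such $\delta$. If $n_j+2\le n<n_{j+1}$, then $\varphi(3^{-n})^2<3^{j+1}$. So the sum is at most $C\sum_j3^{-jN}+C\sum_n\varphi(3^{-n})^{-2N-1}$, which is finite.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (convergent integral)}\label{sec:conv}

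We begin with a reduction that is used in both directions. Let $J_1,\dots,J_N$ be disjoint closed subintervals of $[0,1]$. Let $X^i$ be a Brownian motion plus $f$ on $J_i$, started from a standard Gaussian point, with $X^1,\dots,X^N$ independent. Given the increments of $X$ inside the intervals, its values at their left endpoints have a positive joint density. This holds if $0\notin\bigcup J_i$, and also if $B_0$ is Gaussian, which we may assume when studying multiple points. Therefore
\begin{equation}\label{eq:equiv}
\text{the laws of $(X|_{J_i})_{i\le N}$ and of $(X^i)_{i\le N}$ have the same null sets.}
\end{equation}

Suppose $I_{2N+1}<\infty$, and let $g$ be the curve of Section \ref{sec:curve}. Take $J_i=[\frac{2i-1}6,\frac{2i}6]$. Let $\iota_i\colon\R^2\to\R^d$ be linear isometries onto the following planes: the whole plane if $N=1$, two orthogonal planes if $N=2$, and the coordinate planes $e_i^\perp$ if $N=3$. Set $f=\epsilon\,\iota_i\circ g$ on $J_i$, interpolate linearly between these intervals, and keep $f$ constant before the first and after the last. By Lemma \ref{lem:curve}(a), $f$ has modulus $\omega$ if $\epsilon>0$ is small enough.

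Define a field $Z\colon\prod_iJ_i\to\R^{2N}$ in the three cases by
\[
Z=X^1_{t_1},\qquad Z=X^1_{t_1}-X^2_{t_2},\qquad Z=(X^1_{t_1}-X^2_{t_2},\,X^2_{t_2}-X^3_{t_3}).
\]
By \eqref{eq:equiv} we must show that $Z$ hits $0$ with positive probability. Because the starting points are Gaussian, it is enough that the range of $Z$ has positive volume.

Fix a dyadic number $v\in(0,1]$. Add an independent Gaussian vector of covariance $v\,\mathrm{Id}$ to each increment $X^i_{t_i}-X^i_{t_i'}$, and let $q_v(t,t')$ be the resulting density of $Z(t)-Z(t')$ at the origin. We shall prove
\begin{equation}\label{eq:bounded}
\sup_v\iint q_v(t,t')\,dt\,dt'<\infty .
\end{equation}
By Fourier inversion and Fatou's lemma, the occupation measure of $Z$ then has a square integrable Fourier transform almost surely. So it is absolutely continuous, and the range has positive volume.

Put $a_i=|t_i-t_i'|+v$ and $w_i=f(t_i)-f(t_i')$. The \emph{scale} of the pair $(t_i,t_i')$ is the least dyadic $\delta\ge v$ with $|t_i-t_i'|\le\delta$; it is comparable to $a_i$. Let $\beta_v(\delta)=\beta(\delta)+\one\{\delta=v\}$. With $\beta_v$ in place of $\beta$, Lemma \ref{lem:curve}(c) applies to all pairs of scale $\delta$, and the sum in (d) is bounded uniformly in $v$. Finally,
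\[
e^{-cx^2}\le\sum_{M\ge1}e^{-c(M-1)^2}\one\{x\le M\}.
\]
So we may replace a Gaussian factor by an indicator, provided the resulting bound is polynomial in $M$.

\emph{The cases $N=1,2$.} Let $\delta$ be the largest of the $N$ scales. The $w_i$ are orthogonal, so $q_v\le C\delta^{-N}\exp(-c\sum|w_i|^2/\delta)$. Apply (c) to a pair of scale $\delta$, and (b) to every pair. The set of $(t,t')$ with largest scale $\delta$ and all $|w_i|\le M\sqrt\delta$ then has measure at most $C(\kappa M^2\delta)^N(\beta_v+M\sqrt\kappa)$. Summing over $\delta$ with (d) gives \eqref{eq:bounded}.

\emph{The case $N=3$.} By symmetry assume $a_1\ge a_2\ge a_3$. With $A=a_1a_2+a_1a_3+a_2a_3$,
\[
q_v=\int\prod_{i=1}^3p_{a_i}(y-w_i)\,dy=\frac{1}{(2\pi)^3A^{3/2}}
\exp\Big(-\frac{a_3|w_1-w_2|^2+a_2|w_1-w_3|^2+a_1|w_2-w_3|^2}{2A}\Big).
\]
Let $\delta\ge\delta'$ be the scales of the first and second pairs, and write $\kappa'=\kappa(\delta')$. Then
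\[
q_v\le C(\delta\delta')^{-3/2}\exp\big(-c|w_1-w_3|^2/\delta-c|w_2-w_3|^2/\delta'\big).
\]
Suppose $|w_1-w_3|\le M\sqrt\delta$ and $|w_2-w_3|\le M\sqrt{\delta'}$. Since $w_i\perp e_i$, the first coordinate of $w_3$ is at most $M\sqrt\delta$ in absolute value, and the second is at most $M\sqrt{\delta'}$. Hence $|w_1|,|w_2|\le3M\sqrt\delta$. Put $x=\sqrt{\delta'/(\kappa'\delta)}$, so that $|w_3|\le Cx\sqrt\delta$ by (a).

Thus $w_3$ lies in a rectangle of area $CM^2\sqrt{\delta\delta'}\min(1,x)$, and, given $w_3$, the vector $w_2$ lies in a disc of area $CM^2\delta'$. Apply (c) to the first two pairs and (b) to all three. Up to a constant and a power of $M$, the set of these $(t,t')$ has measure at most
\[
\kappa\delta(\beta_v(\delta)+\sqrt\kappa)\cdot\kappa'\delta'\min\big(1,\beta_v(\delta')+1/x\big)\cdot\kappa'\sqrt{\delta\delta'}\min(1,x).
\]
After multiplication by $(\delta\delta')^{-3/2}$ this is at most
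\[
\kappa(\beta_v(\delta)+\sqrt\kappa)\cdot\kappa'^{\,2}\big(\beta_v(\delta')+\min(x,1/x)\big).
\]
As $\delta'$ runs through the dyadic numbers in one interval $(\delta_{j+1},\delta_j]$, the values of $x$ form a geometric progression. So the sum of the last bracket over that interval is bounded. Summing over $\delta'\le\delta$ therefore gives $C\kappa^3(\beta_v(\delta)+\sqrt\kappa)$, and (d) yields \eqref{eq:bounded}. \qed

\section{An energy inequality}\label{sec:energy}

We now show that the overlap along the edges of the tiles cannot be avoided by any drift. Let $\mu$ be a probability measure on $[0,1]\times\R^d$. For two points $(t,z)$ and $(t',z')$ write $r=|t-t'|$. The \emph{energy} of $\mu$ is
\[
\En=\En(\mu)=\sup_{v>0}\iint p_{r+v}(z-z')\,d\mu\,d\mu ,
\]
and we assume in this section that it is finite. For $k\in\Z$ and $v>0$ put
\[
T_k=e^{-4^kr},\qquad Q_k(v)=\iint T_k\,p_{r+v}(z-z')\,d\mu\,d\mu,\qquad V_k=Q_k(4^{-k}).
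\]
Clearly $Q_k(v)\le\En$, and $Q_k(v)$ is nonincreasing in $k$.

These integrals can be computed by Fourier inversion from
\begin{equation}\label{eq:poisson}
\iint e^{-\lambda r}e^{i\xi\cdot(z-z')}\,d\mu\,d\mu=\frac1\pi\int\frac{\lambda}{\lambda^2+\tau^2}\,|\hat\mu(\tau,\xi)|^2\,d\tau .
\end{equation}
The right side is nonnegative, so $Q_k(v)$ and the integral defining $\En$ are nonincreasing in $v$. The right side also grows by a factor of at most $\sigma$ when $\lambda$ is multiplied by $\sigma\ge1$. By Fatou's lemma this gives
\begin{equation}\label{eq:aperture}
\iint_{r>0}p_{\sigma r}(z-z')\,d\mu\,d\mu\le\sigma\En .
\end{equation}

For $j\le k$ define
\[
D_{k,j}=V_k-Q_k(4^{-k}+4^{-j}).
\]

\begin{proposition}\label{prop:key}
There is a constant $C$, depending only on $d$, such that
\[
\sum_{k\in\Z}\ \sup_{j\le k}\ 2^{j-k}D_{k,j}\le C\,\En .
\]
\end{proposition}

To interpret $D_{k,j}$, cut the time axis into \emph{cells} at the points of a Poisson process of intensity $4^k$, independent of $B$. Two times lie in the same cell with probability $T_k$. For a cell $I$ let
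\begin{equation}\label{eq:u}
u_I(x)=\int_{t\in I}p_{4^{-k}/2}(x-z-B_t)\,d\mu(t,z).
\end{equation}
Let $\tau_h$ denote translation by $h$, and let $h$ be an independent Gaussian vector of covariance $4^{-j}\mathrm{Id}$. Then
\begin{equation}\label{eq:D}
V_k=\E\sum_I\|u_I\|_2^2,\qquad
D_{k,j}=\E\sum_I\langle u_I,u_I-u_I*p_{4^{-j}}\rangle=\frac12\,\E\sum_I\|u_I-\tau_hu_I\|_2^2 .
\end{equation}
For a general function, $\|u-\tau_hu\|_2^2$ can grow by a factor $4$ when $h$ is doubled. For an indicator function it grows by at most $2$. The proposition says that the $u_I$ behave in this respect like indicators. The reason is that they have almost disjoint supports and a slowly varying sum. The balance between these two effects is similar in spirit to the Modica--Mortola theory of phase boundaries \cite{MM}, although we use no result from it.

\begin{lemma}\label{lem:star}
Let each of $x,y,z\in\R^n$ be a nonnegative multiple of a coordinate vector. Then
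\[
\langle x-y,\,y-z\rangle\le|x-y|\cdot\big||y|-|z|\big|+\big||x|-|y|\big|\cdot|y-z| .
\]
\end{lemma}

\begin{proof}
If $y$ and $z$ lie on the same axis, then $|y-z|=\big||y|-|z|\big|$ and the Cauchy--Schwarz inequality applies. The same holds if $x$ and $y$ lie on the same axis. Otherwise the left side equals $-|y|^2-\langle x,z\rangle\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Define the nonnegative quantities
\[
a_k=V_k-Q_{k+1}(4^{-k}),\qquad b_k=V_k-Q_k(4^{1-k}),\qquad e_k=a_k+b_k,
\]
and $e_k^*=\sum_{m\le k}2^{(m-k)/2}e_m$. They satisfy
\begin{equation}\label{eq:tele}
V_{k+1}-V_k=b_{k+1}-a_k,\qquad e_k\le2V_k\le\min(2\En,\,C2^{kd}).
\end{equation}

\emph{Step 1: the overlap.} For $s\le k$ let
\[
O_{s,k}=Q_s(4^{-k})-V_k=\iint(T_s-T_k)\,p_{r+4^{-k}}(z-z')\,d\mu\,d\mu .
\]
We claim that
\begin{equation}\label{eq:overlap}
O_{s,k}\le C\sum_{m=s}^ka_m .
\end{equation}
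Given $r$, let $m$ be the least index in $[s,k]$ with $4^mr\ge1$, and let $m=k$ if there is none. Then $r+4^{-m}\le2(r+4^{-k})$, so $p_{r+4^{-k}}\le2^{d/2}p_{r+4^{-m}}$. Also $T_s-T_k\le C(T_m-T_{m+1})$. Indeed, if $4^sr\ge1$, then $m=s$ and $T_s-T_{s+1}\ge cT_s$. If $4^kr<1$, then $T_s-T_k\le4^kr\le C(T_k-T_{k+1})$. In the remaining case $1\le4^mr<4$, so $T_m-T_{m+1}\ge c$. Since $a_m=\iint(T_m-T_{m+1})\,p_{r+4^{-m}}$, the claim follows.

\emph{Step 2: doubling the translation.} We show that
\begin{equation}\label{eq:linear}
D_{k,j}\le C\,2^{k-j}e_k^*\qquad(j\le k).
\end{equation}
Fix $s\le k$. Thin the Poisson process to one of intensity $4^s$, and for each of its cells $A$ put $U_A=\sum_{I\subset A}u_I$. For a family of functions write $\|u\|^2=\E\sum_I\|u_I\|_2^2$, and similarly for $U=(U_A)$. Let $h$ be Gaussian with covariance $4^{-s}\mathrm{Id}$, and put $\Delta_s=\|u-\tau_hu\|=(2D_{k,s})^{1/2}$. Then $\Delta_{s-1}=\|u-\tau_{2h}u\|$.

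For each $A$ and $x$, take the leftmost cell $I\subset A$ at which $u_I(x)$ is maximal, and set $\tilde u_I(x)=U_A(x)$. For the other cells of $A$ set $\tilde u_I(x)=0$. Since $\sum_{I\subset A}u_I^2\le U_A\max_{I\subset A}u_I$, we have pointwise
\[
\sum_{I\subset A}(u_I-\tilde u_I)^2\le2\Big(U_A-\max_{I\subset A}u_I\Big)^2\le2\Big(U_A^2-\sum_{I\subset A}u_I^2\Big).
\]
Hence $\|u-\tilde u\|^2\le2O_{s,k}$. Apply Lemma \ref{lem:star} to the values of the vector $(\tilde u_I)_{I\subset A}$ at $x$, $x+h$ and $x+2h$. Integrating and using the Cauchy--Schwarz inequality, we get
\[
\|\tilde u-\tau_{2h}\tilde u\|^2\le2\|\tilde u-\tau_h\tilde u\|^2+4\|\tilde u-\tau_h\tilde u\|\,\|U-\tau_hU\|
\le2\big(\|\tilde u-\tau_h\tilde u\|+\|U-\tau_hU\|\big)^2 .
\]
Moreover, by monotonicity in $v$ and \eqref{eq:tele},
\[
\tfrac12\|U-\tau_hU\|^2\le Q_s(4^{-k})-Q_s(4^{1-s})=O_{s,k}+V_k-V_s+b_s\le O_{s,k}+\sum_{m=s}^kb_m .
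\]
Together with \eqref{eq:overlap}, these bounds give
\[
\Delta_{s-1}\le\sqrt2\,\Delta_s+C\Big(\sum_{m=s}^ke_m\Big)^{1/2}.
\]
Since $\Delta_k^2\le2b_k$, iteration yields
\[
2^{(j-k)/2}\Delta_j\le C\sum_{s\le k}2^{(s-k)/2}\Big(\sum_{m=s}^ke_m\Big)^{1/2}\le C(e_k^*)^{1/2},
\]
where the last step is again Cauchy--Schwarz. This is \eqref{eq:linear}.

\emph{Step 3: summability.} It remains to prove that $\sum_ke_k\le C\En$. Fix an integer $q\ge1$, and split the integral defining $a_k$ as $a_k'+a_k''$, according to whether $r\ge4^{-k-q}$ or not.

In $a_k'$ we have $p_{r+4^{-k}}\le\sigma^{d/2}p_{\sigma r}$ with $\sigma=1+4^q$. As $\sum_k(T_k-T_{k+1})\le1$, the bound \eqref{eq:aperture} gives $\sum_ka_k'\le\sigma^{1+d/2}\En$.

In $a_k''$, with $n=k+q$, we have $T_k-T_{k+1}\le3\cdot4^kr\le C4^{-q}(T_{n-1}-T_n)$. By monotonicity in $v$, \eqref{eq:overlap} and \eqref{eq:linear},
\[
a_k''\le C4^{-q}\big(Q_{n-1}(4^{-k})-Q_n(4^{-k})\big)\le C4^{-q}(O_{n-1,n}+D_{n,k})\le C2^{-q}e_{k+q}^* ,
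\]
where $C$ does not depend on $q$.

Let $\Sigma_K=\sum_{k\le K}e_k$, which is finite by \eqref{eq:tele}. Telescoping gives $\sum_{k\le K}b_k\le\En+\sum_{k\le K}a_k$. Therefore
\[
\Sigma_K\le\En+2\sigma^{1+d/2}\En+C2^{-q}(\Sigma_K+2q\En).
\]
Choose $q$ with $C2^{-q}\le1/2$, and let $K\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:sausage}}

We need two lemmas of a standard kind. The first is a form of the thermal capacity criterion \cite{Wat}. We include a proof because our energy also accounts for the diagonal. It follows the martingale method used, for example, in \cite{KX}.

\begin{lemma}\label{lem:cap}
Let $K\subset[0,1]\times\R^d$ be compact. If $\{B_t+z:(t,z)\in K\}$ has positive expected volume, then $K$ carries a probability measure of finite energy.
\end{lemma}

\begin{proof}
Let $W$ be stationary Brownian motion on $\R^d/\Z^d$, and let $\bar p_v\ge p_v$ be the periodized Gaussian kernel. By assumption, the event that $W_t+z=0$ for some $(t,z)\in K$ has probability $\rho>0$.

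Fix $v>0$. Let $\mu_v$ minimize $\iint\bar p_{r+v}(z-z')\,d\mu\,d\mu$ among probability measures on $K$, and call the minimum $L$. Perturbing $\mu_v$ by a point mass shows that $\int\bar p_{r+v}(z-z')\,d\mu_v(t',z')\ge L$ for every $(t,z)\in K$. Put $Y=\int\bar p_v(W_t+z)\,d\mu_v$. By \eqref{eq:poisson} and Fourier series,
\[
\E Y^2=\iint\bar p_{r+2v}(z-z')\,d\mu_v\,d\mu_v\le L .
\]
The Markov property in both directions of time gives
\[
\E[Y\mid W_s,\,s\le t]+\E[Y\mid W_s,\,s\ge t]\ge\int\bar p_{|t-t'|+v}(W_t+z')\,d\mu_v(t',z').
\]
The right side is continuous in $t$, and it is at least $L$ if $W_t+z=0$ with $(t,z)\in K$. Doob's inequality, applied to both martingales along rational $t$, gives $\rho L^2\le16L$. So $L\le16/\rho$. By monotonicity in $v$, any weak limit point of $\mu_v$ as $v\to0$ has energy at most $16/\rho$.
\end{proof}

The second lemma is an entropy averaging argument, in the manner of \cite{HS}.

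\begin{lemma}\label{lem:porous}
Let $0<\eta<1$, and suppose $S$ meets $O(2^{(d-\eta)n})$ half-open dyadic cubes of side $2^{-n}$. Let $m$ be a probability measure on $S$, and let $\ell\ge1$ be an integer. Then there are sets $E_n$, each a union of dyadic cubes of side $2^{-n}$ that meet $S$, such that:
\begin{itemize}
\item[(a)] each dyadic cube of side $2^{\ell-n}$ contains at most $2^{\ell(d-\eta/2)}$ of the cubes of $E_n$;
\item[(b)] $m(E_n)\ge\eta/4d$ for a set of $n$ of positive lower density.
\end{itemize}
\end{lemma}

\begin{proof}
For a cube $R$ of side $2^{-n}$, let $\hat R$ be the dyadic cube of side $2^{\ell-n}$ containing it. Let $E_n$ be the union of those $R$ with $m(R)>0$ and $m(R)\ge2^{-\ell(d-\eta/2)}m(\hat R)$. Then (a) holds.

The entropies $h_n=-\sum_Rm(R)\log_2m(R)$ are nondecreasing, and $h_n\le(d-\eta)n+O(1)$. They also satisfy
\[
h_n-h_{n-\ell}=\sum_Rm(R)\log_2\frac{m(\hat R)}{m(R)}\ge\ell(d-\eta/2)\big(1-m(E_n)\big).
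\]
Summing over $n$ shows that the Ces\`aro averages of $m(E_n)$ have lower limit at least $1-\frac{d-\eta}{d-\eta/2}\ge\eta/2d$. This implies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sausage}]
Let $K=\{(t,f(t)-y):t\in[0,1],\ y\in S\}$. With positive probability $X$ hits $S$ after some fixed time $t_0>0$, and $B_{t_0}$ has a density. So $K$ satisfies the hypothesis of Lemma \ref{lem:cap}. Let $\mu$ be a measure of finite energy on $K$. We regard it as a measure in the variables $(t,y)$, and we let $m$ be its marginal on $S$.

Apply Lemma \ref{lem:porous}, with a value of $\ell$ to be chosen below. Define $n=n(k)$ by $2^{-n-1}<\omega_k\le2^{-n}$. Then $n(k)\le k$, $n(k+1)-n(k)\in\{0,1\}$ and $n(k)/k\to1$. Hence
\[
G=\{k: m(E_{n(k)})\ge\eta/4d\}
\]
has positive lower density. Fix $k\in G$ and put $j=n-\ell$. Let $E^+$ be the set of points within distance $(2+\sqrt d)2^{-n}$ of $E_n$. By the construction of $E_n$ and property (a),
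\begin{equation}\label{eq:Eplus}
|E^+|\le C|S_{\omega_k}|,\qquad \sup_x\,(p_{4^{-j}}*\one_{E^+})(x)\le C2^{-\ell\eta/2},
\end{equation}
with $C$ depending only on $d$.

Consider the cells and the functions \eqref{eq:u}. Call a cell $I$ \emph{good} if it meets $[0,1]$, has length at most $4^{-k}$, and the oscillation of $B$ on $I\cap[0,1]$ is at most $2^{-k}$. By scaling, each $t\in[0,1]$ lies in a good cell with probability at least $c_0=c_0(d)>0$.

On a good cell, $B+f$ stays within $2\cdot2^{-n}$ of a point $w_I$. Let $\chi_I$ be the indicator of $w_I-E^+$. At least half of the mass of $p_{4^{-k}/2}$ lies within distance $\sqrt d\,2^{-k}$ of the origin. So
\[
\langle u_I,\chi_I\rangle\ge\tfrac12\,\mu\{t\in I,\ y\in E_n\},\qquad
\langle u_I*p_{4^{-j}},\chi_I\rangle\le C2^{-\ell\eta/2}\mu\{t\in I\}.
\]
Choose $\ell$ so large, depending only on $d$ and $\eta$, that $C2^{-\ell\eta/2}\le c_1:=c_0\eta/16d$. Then
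\[
\E\sum_{I\text{ good}}\langle u_I-u_I*p_{4^{-j}},\chi_I\rangle\ge\frac{c_0\eta}{8d}-c_1=c_1 .
\]
Since $0\le\hat p_{4^{-j}}\le1$, formula \eqref{eq:D} gives $\E\sum_I\|u_I-u_I*p_{4^{-j}}\|_2^2\le D_{k,j}$. The expected number of cells meeting $[0,1]$ is $1+4^k$. By the Cauchy--Schwarz inequality and \eqref{eq:Eplus},
\[
c_1^2\le C\,D_{k,j}\,4^k|S_{\omega_k}| .
\]
Finally $2^{j-k}\ge2^{-\ell-1}/\varphi_k$. The theorem now follows from Proposition \ref{prop:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (divergent integral)}

Let $f$ have modulus $\omega$. Put $w_k=\varphi_k^{-2N-1}$ and $W_n=\sum_{k\le n}w_k$, and suppose $I_{2N+1}=\infty$, that is, $W_n\to\infty$. The sequence $w_k$ is nonincreasing. By summation by parts, every set $G$ of positive lower density satisfies
\begin{equation}\label{eq:abel}
\sum_{k\in G,\,k\le n}w_k\ge cW_n-C .
\end{equation}
For $N=1$ take $S$ to be a point. Then $4^k|S_{\omega_k}|=\pi\varphi_k^2$, and Theorem \ref{thm:sausage} with \eqref{eq:abel} shows that $S$ is polar.

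Now let $N=2$ or $3$. Any $N$ distinct times lie in disjoint closed intervals $J_1,\dots,J_N$ with rational endpoints. By \eqref{eq:equiv}, it suffices to show that $X^1$ almost surely misses the independent compact set
\[
S=X^2(J_2)\quad(N=2),\qquad S=X^2(J_2)\cap X^3(J_3)\quad(N=3).
\]
Cover $J_i$ by $4^k$ intervals of length $4^{-k}$. Since $\omega_k\ge2^{-k}$, Brownian scaling gives $\E|X^i(J_i)_{\omega_k}|\le C4^k\omega_k^d$. The starting point of $X^i$ has a bounded density, so the probability that $X^i(J_i)_{\omega_k}$ contains a given point obeys the same bound. By independence,
\[
\E|S_{\omega_k}|\le C(4^k\omega_k^d)^{N-1}=C4^{-k}\varphi_k^{2N}
\]
in both cases. Thus $Y_k=4^k|S_{\omega_k}|\,\varphi_k^{-2N}$ has bounded expectation. Two consequences hold almost surely. First, $|S_{2^{-k}}|=O(2^{-k})$, because $\sum_k2^{-k}\varphi_k^{2N}<\infty$; so $S$ has upper Minkowski dimension at most $d-1$. Second, by Fatou's lemma, $\sum_{k\le n}w_kY_k=O(W_n)$ along a subsequence of $n$.

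Condition on such an $S$, and suppose that $X^1$ hits it with positive probability. As $|S|=0$, this does not happen at the initial time. Theorem \ref{thm:sausage} gives a set $G$ of positive lower density with $\sum_{k\in G}w_k/Y_k<\infty$. Along the subsequence,
\[
\Big(\sum_{k\in G,\,k\le n}w_k\Big)^2\le\sum_{k\in G}\frac{w_k}{Y_k}\cdot\sum_{k\le n}w_kY_k=O(W_n).
\]
This contradicts \eqref{eq:abel}, and the proof of Theorem \ref{thm:main} is complete. \qed

\section{Proof of Theorem \ref{thm:hilbert}}

Let $d\ge3$ and $X=B+H$. We shall see that almost every point is covered finitely many times. We then take the smallest multiplicity in a ball, and lower it by opening a crack between two neighbouring cubes.

Put $\epsilon_n=n2^{-nd/2}$, so that $\sum_n2^n\epsilon_n<\infty$. By L\'evy's modulus of continuity, almost surely, for all large $n$,
\begin{equation}\label{eq:osc}
\text{the oscillation of $B$ on each $I\in\mathcal D_n$ is at most $\epsilon_n$.}
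\end{equation}
Then $|X(I)|\le(2^{-n}+2\epsilon_n)^d\le2|I|$ for all $I\in\mathcal D_n$ and all large $n$. In particular $X$ maps null sets to null sets. The number $\mathcal N(x)$ of times at which $X$ visits $x$ is at most $\liminf_n\sum_{I\in\mathcal D_n}\one_{X(I)}(x)$. So $\int\mathcal N\le2$, and $\mathcal N$ is finite almost everywhere.

The range is compact, so it is enough to show that it contains no ball. Suppose that it does with positive probability. Then there are a fixed open ball $U$ and an integer $k\ge1$ for which the event
\[
\Omega_0=\{\operatorname{ess\,inf}_U\mathcal N=k\}
\]
has positive probability. Let $T$ be uniform on $[0,1]$ and independent of $B$. Since $X$ maps null sets to null sets, the event $\Omega_1=\Omega_0\cap\{X_T\in U,\ \mathcal N(X_T)=k\}$ has positive probability.

Let $I_n\in\mathcal D_n$ be the interval containing $T$, and let $R_n=H(I_n)$. The point $H(T)$ is uniform in the unit cube. By the Borel--Cantelli lemma, almost surely, for all large $n$,
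\begin{equation}\label{eq:far}
\dist(H(T),\partial R_n)>5\epsilon_{n-1}.
\end{equation}
We can therefore fix $m$ such that the following event $\Omega_2\subset\Omega_1$ has positive probability: $T$ is the only time in $I_m$ at which $X$ visits $X_T$, and \eqref{eq:osc} and \eqref{eq:far} hold for all $n\ge m$.

Let $F$ be the set of points of $U$ that are visited exactly $k-1$ times outside $I_m$. Let $F^*$ be the support of Lebesgue measure restricted to $F$, so that $|F\setminus F^*|=0$. On $\Omega_2$ we have
\begin{equation}\label{eq:F}
X_T\in F\qquad\text{and}\qquad F^*\subset X(I_m).
\end{equation}
Indeed, if the inclusion failed, then $F\setminus X(I_m)$ would be a subset of $U$ of positive measure on which $\mathcal N=k-1$.

\emph{Opening a crack.} Among the $2^d$ subcubes of $R_n$ there are $d2^{d-1}$ pairs that share a face, and at most $2^d-1$ of these are consecutive in time. Choose a pair $R',R''$ that share a face and whose time intervals $I',I''$ are disjoint. Let $c_n$ be the centre of the face, and let $e$ be its unit normal pointing into $R''$. Let $t_n$ be the midpoint of the gap between $I'$ and $I''$. With $\sigma=2^{-nd/2}$, let $A_n$ be the event that
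\[
|B-B_{t_n}|\le2\sigma\text{ on }I_n,\qquad e\cdot(B-B_{t_n})\le-\sigma\text{ on }I',\qquad e\cdot(B-B_{t_n})\ge\sigma\text{ on }I''.
\]
After scaling there are only finitely many configurations, so $\P(A_n\mid T)\ge c>0$.

Put $Z_n=c_n+B_{t_n}$. We claim that $Z_n\notin X(I_m)$ on $\Omega_2\cap A_n$ when $n$ is large. If $t\in I'\cup I''$, then $|e\cdot(X_t-Z_n)|\ge\sigma$. For the other $t\in I_n$ we have
\[
|H(t)-c_n|\ge2^{-n-2}>2\sigma\ge|B_t-B_{t_n}|.
\]
Finally let $t\in I_{i-1}\setminus I_i$ with $m<i\le n$. We have $\dist(c_n,\partial R_i)\ge2^{-n-2}$, and $c_n$ is within $2^{-n}$ of $H(T)$ in each coordinate. Hence $\dist(H(T),\partial R_i)\le5\dist(c_n,\partial R_i)$. By \eqref{eq:far} and \eqref{eq:osc},
\[
|H(t)-c_n|\ge\dist(c_n,\partial R_i)>\epsilon_{i-1}\ge|B_t-B_{t_n}| .
\]
This proves the claim. With \eqref{eq:F} it gives, for large $n$,
\begin{equation}\label{eq:contra}
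\P(\Omega_2\cap A_n)\le\P(X_T\in F,\ Z_n\notin F^*).
\end{equation}

\emph{The contradiction.} Let $\mathcal G_n$ be generated by $T$ and the increments of $B$ on the two components of $[0,1]\setminus I_n$. These $\sigma$-fields increase to $\sigma(T,B)$, and $\P(A_n\mid\mathcal G_n)\ge c$. Approximating $\Omega_2$ by events in $\mathcal G_n$, we see that the left side of \eqref{eq:contra} has lower limit at least $c\,\P(\Omega_2)>0$.

For the right side, condition on $T$ and on the values of $B$ outside the open interval with the same endpoints as $I_m$. This fixes $F$ and $F^*$, and makes $B$ a Brownian bridge on $I_m$. The vectors $X_T$ and $Z_n$ are then nondegenerate Gaussians, $Z_n\to X_T$ almost surely, and their laws converge in total variation. Approximate $\one_{F^*}$ by bounded continuous functions in $L^1$ of the law of $X_T$. It follows that $\one_{F^*}(Z_n)\to\one_{F^*}(X_T)$ in probability. Since $X_T\notin F\setminus F^*$ almost surely, the right side of \eqref{eq:contra} tends to $0$. This is a contradiction. \qed

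\medskip
The Markov property was used in Lemma \ref{lem:cap} and, through the exponential kernel, in \eqref{eq:poisson}. The heuristic of Section \ref{sec:curve} does not need it. For fractional Brownian motion of index $1/d$ in $\R^d$ and drifts of modulus $\delta^{1/d}\varphi(\delta)$, it suggests that polarity of points is decided by $I_{d+1}$. We have not proved this for $d\ge3$.

\end{document}
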